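\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}{Conjecture}
\newenvironment{Prop}[1]
 {\par\medskip\noindent\textbf{#1.}\itshape\ }{\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Strong $3$-Flow Conjecture for Graphs of Euler Genus\\ at Most Five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tutte's $3$-Flow Conjecture asks for a nowhere-zero $3$-flow in every
$4$-edge-connected graph. It would follow from the Strong $3$-Flow Conjecture
of Jaeger et al.\ (1992), that every $5$-edge-connected graph is
$\Z_3$-connected. The strong conjecture is known for the plane and, by a theorem
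of de Jong and Richter (2020), for the projective plane. Tutte's conjecture is
also known for the torus.

We prove both conjectures for every surface of Euler genus at most five,
including the torus, the Klein bottle, and the double torus. They follow from a
density theorem: for $2\le g\le5$, a graph of Euler genus $g$ with $n$ vertices
and no nontrivial $\Z_3$-connected subgraph has at most $(5n+2g-11)/2$ edges.
This bound is attained for each of these values of $g$. We also improve the
density bound of Dvo\v{r}\'ak and Mohar (2023) for every positive Euler genus.
\end{abstract}

\section{Introduction}

A \emph{prescription} for a graph $G$ is a function $p:V(G)\to\Z_3$ whose values
sum to zero. An orientation of $G$ \emph{meets} $p$ if
$$\operatorname{indeg}(v)-\operatorname{outdeg}(v)\equiv p(v)\pmod 3$$
for every vertex $v$. A graph has a nowhere-zero $3$-flow exactly when some
orientation meets the zero prescription. It is \emph{$\Z_3$-connected} if every
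prescription is met by some orientation.

Tutte's $3$-Flow Conjecture states that $4$-edge-connectivity guarantees a
nowhere-zero $3$-flow. Kochol~\cite{kochol} reduced it to $5$-edge-connected
graphs, so it is implied by the following conjecture of Jaeger et
al.~\cite{jlpt}.

\begin{conjecture}[Strong $3$-Flow Conjecture]\label{strong}
All $5$-edge-connected graphs are $\Z_3$-connected.
\end{conjecture}

Thomassen~\cite{thomassen} obtained the conclusion for $8$-edge-connected
graphs, and Lov\'asz et al.~\cite{ltwz} for $6$-edge-connected graphs. Recently
Jafari~\cite{jafari} showed that three edge-disjoint spanning trees suffice.
Both conjectures remain open.

For planar graphs, Conjecture~\ref{strong} was proved by Lai and
Li~\cite{laili}, and again by Richter et al.~\cite{rty}. De Jong and
Richter~\cite{djr} proved it for the projective plane, where Tutte's conjecture
had been settled by Steinberg and Younger~\cite{sy}. Li et al.~\cite{torus}
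proved Tutte's conjecture for the torus. Conjecture~\ref{strong} is also known
for graphs with one crossing~\cite{li} and, more generally, for graphs that
become planar when three edges are deleted~\cite{dm}.

The work closest to this paper is that of Dvo\v{r}\'ak and Mohar~\cite{dm}, who
adapted the potential method of Kostochka and Yancey~\cite{ky} to flows. Call a
connected graph $G$ \emph{critical} if there is a prescription that cannot be
met in $G$, but can be met in $G/e$ for every edge $e$. (Prescriptions are added
when vertices are identified.) The following is Theorem~3.1 in the arXiv version
of~\cite{dm}. Dual $4$-Ore graphs are described in Section~\ref{prelim}.

\begin{theorem}\label{dmthm}
Let $G$ be a critical graph with $n$ vertices, $m$ edges, and Euler genus $g$.
Then $2m\le5n+5g-9$, unless $G$ is $K_2$ or a dual $4$-Ore graph.
\end{theorem}

This forces average degree less than $5$ when $g\le1$, and so gives another
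proof of the theorem of de Jong and Richter. It does not do so for any larger
$g$. We extend the range to $g\le5$.

\begin{theorem}\label{main}
Let $G$ be a graph embedded in a surface of Euler genus at most $5$.
\begin{enumerate}
\item If $G$ is $5$-edge-connected, then $G$ is $\Z_3$-connected.
\item If $G$ is $4$-edge-connected, then $G$ has a nowhere-zero $3$-flow.
\end{enumerate}
\end{theorem}

A graph is \emph{reduced} if it has no $\Z_3$-connected subgraph on two or more
vertices. Every critical graph is reduced. Theorem~\ref{main} is a consequence
of the next result, whose proof uses only the planar case of
Theorem~\ref{dmthm}.

\begin{theorem}\label{density}
If a reduced graph with $n\ge2$ vertices and $m$ edges embeds in a surface of
Euler genus $g$, then
$$2m\le\begin{cases}
5n-8&\text{if }g\le1,\\
5n+2g-11&\text{if }2\le g\le5,\\
5n+4g-21&\text{if }g\ge5.
\end{cases}$$
For each $g\le5$ the bound is attained.
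\end{theorem}

Section~\ref{prelim} collects the tools. The main new step is in
Section~\ref{triangles}, where we bound the density of a reduced graph that has
almost as many triangles as vertices, provided the triangles overlap only in a
restricted way. No embedding is involved there, so we are free to use
reductions that increase the genus. Section~\ref{surfaces} finds such triangles
in a minimal counterexample to the density bound. In Section~\ref{discussion} we
deduce Theorems~\ref{main} and~\ref{density}, and explain why the method stops
at Euler genus~$5$.

\section{Preliminaries}\label{prelim}

\subsection*{Basic Definitions}

Graphs are finite and may have parallel edges. Loops are discarded, except in
the subsection on the defect. A prescription is \emph{bad} if no orientation
meets it. To \emph{lift} two edges $xv$ and $vy$ is to replace them by a new
edge $xy$. A bad prescription remains bad after a lift. If we orient and delete
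some edges, and subtract their contribution from a bad prescription, then the
result is bad for the remaining graph.

Two vertices joined by two parallel edges form a $\Z_3$-connected graph, so
reduced graphs are simple. A $\Z_3$-connected graph on at least two vertices is
connected and has minimum degree at least $2$. If $H$ is a $\Z_3$-connected
subgraph of $G$, then a prescription can be met in $G$ if and only if it can be
met in $G/H$.

By repeatedly contracting $\Z_3$-connected subgraphs of $G$ we reach a reduced
graph $R$, a \emph{reduction} of $G$. The vertices of $R$ correspond to the
\emph{parts} of a partition of $V(G)$, and each part induces a $\Z_3$-connected
subgraph. If $G$ is not $\Z_3$-connected, then $R$ has at least two vertices.

The \emph{excess} of $G$ is
$$\eps(G)=2|E(G)|-5|V(G)|+8.$$
Deleting a vertex of degree $d$ changes the excess by $5-2d$, and deleting two
adjacent vertices of degree $3$ from a simple graph leaves it unchanged. If $R$
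is obtained from $G$ by contracting disjoint connected induced subgraphs
$W_1,\dots,W_j$, then
\begin{equation}\label{add}
\eps(G)=\eps(R)+\sum_{i=1}^j\bigl(\eps(W_i)-3\bigr).
\end{equation}
We use the functions
$$\phi(c)=\max\{0,\,c-4\}\qquad\text{and}\qquad h(g)=\max\{g,\,2g-2,\,4g-12\}.$$
Both are nondecreasing and convex, and vanish at $0$. Hence both are
superadditive on the nonnegative integers.

\subsection*{The Defect of a Graph}

It is convenient to replace the genus by an algebraic parameter, in the spirit
of Mac Lane's planarity criterion~\cite{maclane} and its extension by Bruhn and
Diestel~\cite{bd}. Let $Z(G)$ be the cycle space of $G$ over $\Z_2$. A
\emph{subdual} of $G$ is a connected graph $D$, with the same edge set as $G$,
all of whose edge-cuts belong to $Z(G)$. A single vertex with loops is always a
subdual. The \emph{defect} of $G$ is
$$\gamma(G)=\min_D\bigl(\dim Z(G)-|V(D)|+1\bigr),$$
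where $D$ ranges over the subduals. The cut space of $D$ has dimension
$|V(D)|-1$, so $\gamma(G)\ge0$. The analogue of (1) below for Euler genus is
proved in~\cite{dm}.

\begin{lemma}\label{defect}\mbox{}
\begin{enumerate}
\item Taking a subgraph does not increase $\gamma$. If $R$ is obtained from $G$
by contracting disjoint connected subgraphs $W_1,\dots,W_j$, then
$\gamma(R)+\sum_i\gamma(W_i)\le\gamma(G)$.
\item If $G$ embeds in a surface of Euler genus $g$, then $\gamma(G)\le g$.
\item If $\gamma(G)=0$, then $G$ is planar.
\item For each edge $e$, $\gamma(G)\le\gamma(G-e)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) it suffices to show that $\gamma(G|A)+\gamma(G/A)\le\gamma(G)$ for
$A\subseteq E(G)$, where $G|A$ is the spanning subgraph with edge set $A$. Let
$D$ be an optimal subdual of $G$, and let $D-A$ have $k$ components.
Contracting these components gives a subdual of $G|A$ with $k$ vertices. Each
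cut of $D-A$ has the form $C\setminus A$ for a cut $C$ of $D$, and so belongs to
$Z(G/A)$. Identifying one vertex from each component of $D-A$ therefore gives a
subdual of $G/A$ with $|V(D)|-k+1$ vertices. Now use
$\dim Z(G)=\dim Z(G|A)+\dim Z(G/A)$.

For (2) we may add edges to make $G$ connected, and then assume that the
embedding is cellular. The geometric dual is a subdual, and Euler's formula
gives the bound. In (3), the cuts around all but one of the vertices of an
optimal subdual form a basis of $Z(G)$ that uses each edge at most twice, so
Mac Lane's criterion applies. For (4), add $e$ as a loop to a subdual of $G-e$.
\end{proof}

\subsection*{Exceptional Graphs}

To \emph{substitute} a graph $B$ for an edge $e=uv$ of a disjoint graph $A$,
delete $e$ and identify $u$ and $v$ with two distinct vertices of $B$. The
\emph{exceptional} graphs form the smallest class that contains $K_2$ and $K_4$
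and is closed under substitution. The dual $4$-Ore graphs of~\cite{dm} are built
from $K_4$ by substitutions carried out in the plane, so they are exceptional.

By induction, an exceptional graph is simple and connected, has excess $0$, and
contains $K_4$ unless it is $K_2$. Every exceptional graph other than $K_2$ and
$K_4$ arises from a substitution in which neither $A$ nor $B$ is $K_2$.

A \emph{diamond} consists of two triangles $axy$ and $bxy$ with $a\ne b$. Its
\emph{tips} are $a$ and $b$, and its \emph{spine} is $xy$. It is \emph{thin} in
a graph $R$ if $x$ and $y$ have degree $3$ in $R$. Part (1) of the next lemma,
with its proof, is taken from the planar case in~\cite{dm}.

\begin{lemma}\label{exceptional}
Let $R$ be an exceptional graph.
\begin{enumerate}
\item Every nonzero prescription for $R$ can be met.
\item If $R\ne K_2$ and $e'\in E(R)$, then $R-e'$ contains $K_4$, or a diamond
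that is thin in $R$.
\item If $R\ne K_2$ and $w\in V(R)$, then either $R-w$ contains $K_4$, or $R-w$
contains a diamond that is thin in $R$, or each vertex of $R$ lies together with
$w$ in a proper exceptional subgraph of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $R=K_2$ is clear. For $R=K_4$, (2) and (3) are clear. For (1), take a
vertex with nonzero prescription, meet it using one edge, and lift the other two
edges. This leaves a triangle with a doubled edge, which is $\Z_3$-connected.
Now let $R$ be obtained by substituting $B\ne K_2$ for the edge $e=uv$ of
$A\ne K_2$, and use induction.

(1) Suppose that $p$ is nonzero at a vertex of $B-\{u,v\}$. Orient $A$ to meet a
nonzero prescription that agrees with $p$ on $A-\{u,v\}$, and discard $e$. The
prescription left on $B$ is nonzero, so it can be met. Otherwise $p$ restricts
to a nonzero prescription for $A$. Meet it, and replace the directed edge $e$ by
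an orientation of $B$ with the same contribution modulo $3$.

(2) If $e'\notin E(B)$, use a $K_4$ in $B$. Otherwise apply (2) to $A$ and $e$.
The spine of a diamond in $A-e$ that is thin in $A$ avoids $u$ and $v$, so the
diamond is thin in $R$.

(3) If $w\notin V(B)$, use a $K_4$ in $B$. If $w\notin V(A)$, apply (2) to $A$
and $e$. If $w\in\{u,v\}$, apply (3) to $A$ and $w$. The first two outcomes
carry over to $R$. In the third, substitute $B$ for $e$ in each of the subgraphs
that contains $e$. This deals with the vertices of $A$, and $B$ itself deals
with the others.
\end{proof}

\subsection*{Marked Triangles}

\begin{definition}
A \emph{kite} is a diamond whose tips have degree at most $3$. An \emph{MT
graph} is a reduced graph $G$ on at least two vertices, together with a set $\T$
of \emph{marked} triangles, such that $\T$ can be partitioned into single
triangles and kites that are pairwise edge-disjoint. We write
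$$c(G)=|V(G)|-2-|\T|.$$
\end{definition}

In an MT graph, the words kite and tip refer only to the kites of this
partition. A tip lies in exactly one marked triangle. A subgraph on at least two
vertices is again an MT graph, with the marked triangles that it contains or any
subset of them.

\begin{lemma}\label{nonneg}
Every MT graph $G$ has $c(G)\ge0$.
\end{lemma}

\begin{proof}
Deleting a tip does not change $c$, so we may assume that the marked triangles
are edge-disjoint. Suppose that $c(G)<0$. Choose a minimal nonempty
$\mathcal S\subseteq\T$ whose union $U$ has at most $|\mathcal S|+1$ vertices.
By minimality, $U$ is connected and has exactly $|\mathcal S|+1$ vertices, and
any $j\ge1$ members of $\mathcal S$ cover at least $j+1$ vertices. Applying this
to each component, the union of any $j$ members contains a forest with $j$
edges. This is the condition of Rado's theorem~\cite{rado} for choosing one edge
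from each triangle so as to form a forest, here a spanning tree of $U$. Lifting
the other two edges of each triangle doubles this tree. Hence $U$ is
$\Z_3$-connected, a contradiction.
\end{proof}

An \emph{extension} of an MT graph $H$ is a graph $H'$, obtained from $H$ by
adding edges, such that $H'$ is not $\Z_3$-connected and each tip of $H$ has
degree at most $3$ in $H'$.

\begin{lemma}\label{parts}
Let $R$ be a reduction of an extension $H'$ of an MT graph $H$. Let
$W_1,\dots,W_j$ be the subgraphs of $H$ induced by the parts with at least two
vertices, and let $e_i$ be the number of added edges with both ends in $W_i$.
Then $R$ can be made an MT graph so that
$$c(H)=c(R)+\sum_i\bigl(c(W_i)+1\bigr),\qquad
\eps(H')=\eps(R)+\sum_i\bigl(\eps(W_i)+2e_i-3\bigr).$$
\end{lemma}

\begin{proof}
Since $R$ is simple, each marked triangle lies in one part or meets three parts.
Mark in $R$ the triangles of the second kind. A tip in such a triangle has at
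most one edge of $H'$ inside its part. That part induces a $\Z_3$-connected
graph, so it is a single vertex, which has degree at most $3$ in $R$. Thus $R$
is an MT graph. The first equation follows by counting vertices and triangles,
and the second is~\eqref{add}.
\end{proof}

\section{Graphs with Many Triangles}\label{triangles}

\begin{theorem}\label{mt}
Every MT graph $G$ with $c(G)\le10$ satisfies $\eps(G)\le\phi(c(G))$.
\end{theorem}

\begin{proof}
Choose a counterexample $G$ with as few vertices as possible, and then with as
few edges as possible. Write $c=c(G)$ and $\eps=\eps(G)$, and fix a bad
prescription $p$. As $G$ is simple and $\eps>0$, it has at least five vertices.
Put $\eta=\phi(c)-\phi(c-1)$, so that $\eta=1$ if $c\ge5$, and $\eta=0$
otherwise. The proof has the following steps.
\begin{description}
\item[MT1, MT2:] Bounds for adding an edge and for eliminating a vertex.
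\item[MT3:] The excess is exactly $\phi(c)+1$.
\item[MT4, MT5:] The structure at vertices of degree $3$ and at kites.
\item[MT6, MT7:] Lower bounds on the other degrees.
\end{description}
A count of degrees then gives a contradiction.

\begin{Prop}{MT1}
Let $H$ be an MT graph with $|V(H)|\le|V(G)|$, $c(H)\le11$, and
$\eps(H)\ge\phi(c(H)-1)-2$. Then every extension of $H$ by one edge is reduced.
\end{Prop}

\begin{proof}
Otherwise Lemma~\ref{parts} applies with $j\ge1$. The graphs $R$ and $W_i$ have
fewer vertices than $G$. Their values of $c$ are nonnegative by
Lemma~\ref{nonneg}, and sum to $c(H)-j\le10$. So they satisfy the theorem, and
$$\eps(H)\le\eps(R)+\sum_i\bigl(\eps(W_i)-3\bigr)\le\phi(c(H)-1)-3,$$
a contradiction.
\end{proof}

\begin{Prop}{MT2}
Let $J$ be an MT graph with $|V(J)|\le|V(G)|$, equipped with a bad prescription.
Let $v$ have degree $d$ and lie in $\sigma$ marked triangles. Suppose that $o$
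edges at $v$ can be oriented to meet the prescription at $v$, and that the
remaining edges at $v$ are divided into pairs, $\tau$ of which are contained in
marked triangles. If $c'=c(J)-1+\sigma-\tau\le10$, then
$$\eps(J)+5-d+\tau-o\le\phi(c').$$
\end{Prop}

\begin{proof}
Orient the $o$ edges, lift the pairs, and delete $v$. The result $H'$ is an
extension of $H=J-v$, with $\eps(H')=\eps(J)+5-d-o$ and $c(H)=c'+\tau$. Apply
Lemma~\ref{parts}. Each of the $\tau$ added edges that comes from a marked
triangle is parallel to an edge of $H$, so its ends lie in one part. Let
$\tau_i$ of them have their ends in $W_i$, and put
$$z_i=c(W_i)+1-\tau_i,\qquad x_i=\eps(W_i)+2e_i-3+\tau_i.$$
Then $c'=c(R)+\sum_i z_i$ and $\eps(H')+\tau=\eps(R)+\sum_i x_i$.

For each $i$ we find an MT graph $J_i$, with fewer vertices than $J$, such that
$c(J_i)\le z_i$ and $\eps(J_i)\ge x_i$. If $e_i=0$ or $e_i=\tau_i=1$, take
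$J_i=W_i$. Otherwise $2e_i-\tau_i\ge2$. Let $J_i$ be the subgraph of $J$ formed
by $W_i$, the vertex $v$, and the $e_i$ pairs that were lifted into $W_i$. Mark
the marked triangles of $W_i$ and the $\tau_i$ triangles at $v$. Then
$c(J_i)=z_i$ and $\eps(J_i)=\eps(W_i)+4e_i-5\ge x_i$. It has fewer vertices than
$J$ because there are at least two parts.

By Lemma~\ref{nonneg}, $c(R)$ and all the $z_i$ are nonnegative, and hence at
most $10$. The minimality of $G$ gives
$\eps(H')+\tau\le\phi(c(R))+\sum_i\phi(z_i)\le\phi(c')$.
\end{proof}

\begin{Prop}{MT3}
We have $\eps=\phi(c)+1$. Equivalently, $\sum_v(5-\deg(v))=7-\phi(c)$.
\end{Prop}

\begin{proof}
Suppose that $\eps\ge\phi(c)+2$. If $\T$ is empty, then deleting an edge gives a
smaller counterexample. Otherwise take a marked triangle $vxy$, where $v$ is the
tip if the triangle is in a kite. Then $H=G-\{vx,vy\}$ has $c(H)=c+1$ and
$\eps(H)\ge\phi(c)-2$. Lifting $vx$ and $vy$ in $G$ gives an extension of $H$
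that has parallel edges, contrary to MT1.
\end{proof}

Call a vertex \emph{marked} if it lies in a marked triangle.

\begin{Prop}{MT4}
The minimum degree of $G$ is at least $3$. The vertices of degree $3$ are
pairwise nonadjacent, have prescription $0$, and lie in at most one marked
triangle each. If $\eta=1$, then they are all marked.
\end{Prop}

\begin{proof}
Deleting a vertex of degree at most $2$ would increase the excess without
increasing $c$. Deleting two adjacent vertices of degree $3$ preserves the
excess, so by minimality it must destroy at least three marked triangles. A
vertex of degree $3$ in two marked triangles would be an end of the spine of a
kite, and deleting it and one tip would destroy only two. Hence each vertex of
degree $3$ is in at most one marked triangle, and it follows that no two are
adjacent.

Let $u$ have degree $3$. If $p(u)\ne0$, then MT2 with $o=1$ gives
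$\eps+1\le\phi(c)$, which is false. If $u$ is unmarked, then $G-u$ shows that
$\eps-1\le\phi(c-1)$, so $\eta=0$.
\end{proof}

To \emph{remove} a vertex of degree $3$ is to make it a source or a sink and
then delete it. This lowers the excess by $1$. It leaves $c$ unchanged if the
vertex is marked, and lowers $c$ by $1$ otherwise. The prescription at a given
neighbour $v$ changes by $1$ or $-1$, as we choose. So by removing one neighbour
of $v$ we can make the prescription at $v$ nonzero, and by removing two or three
we can make it zero.

\begin{Prop}{MT5}
The two tips of a kite have the same three neighbours.
\end{Prop}

\begin{proof}
Suppose that the tips $a$ and $b$ have distinct neighbours $a'$ and $b'$ off the
spine. Let $H=G-\{a,b\}$, so that $c(H)=c$ and $\eps(H)=\eps-2$. Making $a$ a
sink and $b$ a source has the same effect as an edge directed from $a'$ to $b'$,
and symmetrically for the other direction. Hence $H+a'b'$ is an extension of
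$H$. By MT1 it is reduced. It has excess $\eps$, so it is a smaller
counterexample.
\end{proof}

Call these three neighbours the \emph{base} of the kite. They have degree at
least $4$ by MT4. For a vertex $v$ of degree at least $4$ we use the following
numbers.
\begin{itemize}
\item There are $t$ single marked triangles at $v$, of which $\ell$ contain a
vertex of degree $3$.
\item There are $k$ kites with $v$ in the base, of which $k'$ have $v$ on the
spine.
\item There are $f$ edges at $v$ that are in no marked triangle and do not end
at a tip. Of these, $r$ end at an unmarked vertex of degree $3$.
\end{itemize}
Thus $\deg(v)=2t+2k+k'+f$. We put $q=t+2k+f$.

\begin{Prop}{MT6}
If $k\ge1$, then $q\ge6+\eta$.
\end{Prop}

\begin{proof}
Take a kite with base $\{v,y,z\}$ and tips $a$ and $b$. Let $G_1$ be obtained
from $G-b$ by replacing the spine with an edge $yz$, if the spine is not already
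$yz$. Mark the triangle $ayz$ in place of the kite.

When each tip is a source or a sink, the six edges at the tips contribute
$(i,i,i)$ to the base, and every $i\in\Z_3$ is possible. Together with the
spine, they can therefore contribute any triple with three distinct entries. In
$G_1$, if $a$ is a source or a sink, then its edges and $yz$ contribute a triple
with distinct entries. Adding a constant to all three entries keeps them
distinct. It follows that, for every $j\in\Z_3$, the prescription obtained from
$p$ by adding $j$ at each of $v$, $y$, and $z$ is bad for $G_1$.

The graph $G_1$ is reduced. This is clear if the spine was not moved. Otherwise
$G_1$ is an extension of the graph $H$ obtained from $G-b$ by deleting the
spine, and MT1 applies because $c(H)=c+1$ and $\eps(H)=\eps-3=\phi(c)-2$. So
$G_1$ is an MT graph with $c(G_1)=c$ and $\eps(G_1)=\eps-1$.

Let $s$ be the number of other kites with $v$ on the spine, and remove one tip
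from each. If $v$ now has odd degree, then remove $a$ as well and put $i=1$;
otherwise put $i=0$. Choose $j$ so that the resulting prescription at $v$ is
zero. The resulting graph $J$ has $c(J)=c$ and $\eps(J)=\eps-1-s-i$. In $J$ the
vertex $v$ has even degree $2t+2k+f-1-i$, and lies in $t+s$ marked triangles,
which are edge-disjoint. Now MT2, with $o=0$ and $\tau=\sigma=t+s$, gives
$\eps+5-q\le\phi(c-1)$. The claim follows from MT3.
\end{proof}

\begin{Prop}{MT7}
Suppose that $k=0$, and write $d=\deg(v)=q+t$.
\begin{enumerate}
\item If $d=4$, then $t=0$ and $\eta=0$.
\item If $\ell\ge1$, then $q\ge4+\eta$. If also $d$ is odd, then $q\ge5$.
\item If $r\ge1$ and $d$ is even, then $q\ge5$.
\item If $r\ge3$, then $q\ge6$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Two edges can meet any prescription at $v$, so we may use MT2 with $o=2$. If
$t\ge1$, take $\tau=1$. Since $\sigma\le2$, we get $\eps\le\phi(c)$, which is
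false. So $t=0$, and now MT2 gives $\eps-1\le\phi(c-1)$. Thus $\eta=0$.

In the remaining applications of MT2, we pair the two edges at $v$ of each
surviving marked triangle, so that $\tau=\sigma$.

(2) Let $uvz$ be a marked triangle with $\deg(u)=3$. If $d$ is even, remove $u$
so that the prescription at $v$ becomes nonzero, and meet it using $vz$. Then
MT2 gives $\eps+3-q\le\phi(c-1)$, so $q\ge4+\eta$.

Let $d$ be odd. We show that $\eps+4-q\le\phi(c-1)$, so that $q\ge5+\eta$. If
$p(v)\ne0$, this is MT2 with one of the $f$ edges oriented; note that $f$ is
odd. If $p(v)=0$, let $x$ be the third neighbour of $u$, and put $H=G-u-vz$ and
$J=H+vx$. Making $u$ a source and directing $zv$ towards $v$ has the same effect
modulo $3$ as an edge directed from $v$ to $x$. Reversing these four edges gives
the other direction. Hence $p$ is bad for $J$. Since $c(H)=c$ and
$\eps(H)=\eps-3$, MT1 shows that $J$ is reduced. It has excess $\eps-1$, and in
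it $v$ has degree $d-1$ and lies in $t-1$ marked triangles. Apply MT2 with
$o=0$.

(3) Here $f$ is even, so $f\ge2$. Remove one unmarked neighbour of degree $3$ so
that the prescription at $v$ becomes nonzero, and meet it using another of the
$f$ edges. Then MT2 gives $\eps+4-q\le\phi(c)$.

(4) Remove two or three unmarked neighbours of degree $3$, so that $v$ has even
degree and prescription zero. Then MT2 with $o=0$ gives $\eps+5-q\le\phi(c)$.
\end{proof}

We now count. Let $B$ be the set of vertices of degree at least $4$, and let
$n_0$ be the number of unmarked vertices of degree $3$. For $v\in B$, put
$t_0=t-\ell$ and
$$\mu(v)=\deg(v)-\ell-k'-\tfrac23k=q+t_0-\tfrac23k.$$
A single triangle with a vertex of degree $3$ contributes $2$ to
$\sum_{v\in B}(\deg(v)-\mu(v))$, and a kite contributes $4$. So this sum is
twice the number of marked vertices of degree $3$. By MT3,
\begin{equation}\label{count}
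7-\phi(c)=2n_0+\sum_{v\in B}\bigl(5-\mu(v)\bigr).
\end{equation}

\emph{Suppose that $5\le c\le10$.} Then $\eta=1$, and $n_0=0$ by MT4. We claim
that $\mu(v)\ge5$ for all $v\in B$. If $k=\ell=0$, then $\mu(v)=\deg(v)\ge5$ by
MT7(1). If $k=0$ and $\ell\ge1$, then $q\ge5$ by MT7(2). If $1\le k\le3$, then
$q\ge7$ by MT6. If $k\ge4$, then $\mu(v)\ge\frac43k>5$. Thus the right side
of~\eqref{count} is at most $0$. The left side is at least $1$, a contradiction.

\emph{Suppose that $c\le4$.} By MT4, the marked vertices of degree $3$
correspond bijectively to the marked triangles that contain such a vertex. Hence
$$c+2=|V(G)|-|\T|=n_0+\sum_{v\in B}\bigl(1-\tfrac13t_0\bigr).$$
Subtract this from~\eqref{count} and use $3n_0=\sum_{v\in B}r$. We obtain
$$0<5-c=\sum_{v\in B}\bigl(4-\mu(v)+\tfrac13(t_0+r)\bigr).$$
So some $v\in B$ satisfies
\begin{equation}\label{light}
3q+2t_0-2k-r<12.
\end{equation}
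Since $2k+r\le q$, we have $q\le5$. Thus $k=0$ by MT6, and $r\le2$ by MT7(4).
Now \eqref{light} gives $q\le4$.

If $q=4$, then \eqref{light} gives $t_0=0$ and $r\ge1$. By MT7(3),
$\deg(v)=4+t$ is odd. So $\ell=t\ge1$, contrary to MT7(2).

If $q\le3$, then $\ell=0$ by MT7(2). Also $t=\deg(v)-q\ge1$, so $\deg(v)\ge5$ by
MT7(1), and hence $t\ge2$. As $r\le f$, the left side of~\eqref{light} is at
least $5t+2f=2\deg(v)+t\ge12$. This contradiction completes the proof.
\end{proof}

\section{Surfaces}\label{surfaces}

\begin{theorem}\label{defectthm}
If $G$ is a reduced graph on at least two vertices, then $G$ is exceptional or
$\eps(G)<h(\gamma(G))$.
\end{theorem}

\begin{proof}
Choose a counterexample $G$ with $|V(G)|+|E(G)|$ minimum, and write
$\gamma=\gamma(G)$ and $\eps=\eps(G)\ge h(\gamma)$. Every smaller reduced graph
$H$ on at least two vertices satisfies
\begin{equation}\label{ind}
\eps(H)\le h(\gamma(H)),\quad\text{with equality only if $H$ is exceptional.}
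\end{equation}
We prove five properties.
\begin{description}
\item[S1:] The defect $\gamma$ is positive.
\item[S2:] Proper subgraphs on at least two vertices have smaller excess.
\item[S3:] There is no $K_4$ in $G$.
\item[S4:] No vertex of degree $3$ lies in two triangles.
\item[S5:] The tips of every diamond have degree $3$.
\end{description}
The reductions are modelled on those of \cite{ky} and~\cite{dm}. Their purpose
here is to make Theorem~\ref{mt} applicable.

\begin{Prop}{S1}
We have $\gamma\ge1$.
\end{Prop}

\begin{proof}
Suppose that $\gamma=0$, so $G$ is planar and $\eps\ge0$. If $G$ had $j\ge2$
components, each would have excess at most $3$, giving $\eps\le3j-8(j-1)<0$. So
$G$ is connected. Fix a bad prescription, and contract edges for as long as it
stays bad. The result $R$ is critical and planar. By Theorem~\ref{dmthm},
$\eps(R)\le0$, with equality only if $R$ is exceptional. Now \eqref{add} and
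\eqref{ind} force $R=G$, so $G$ is exceptional, a contradiction.
\end{proof}

\begin{Prop}{S2}
Every proper subgraph of $G$ on at least two vertices has excess less than
$\eps$. In particular, $G$ has minimum degree at least $3$, and no two vertices
of degree $3$ are adjacent.
\end{Prop}

\begin{proof}
By S1, $\eps\ge1$, so $G$ has at least five vertices. An exceptional subgraph
has excess $0$, and any other proper subgraph on at least two vertices has
excess less than $h(\gamma)$. The second statement follows by deleting the
vertices in question.
\end{proof}

\begin{claim}\label{diamond}
Let $axy$ and $bxy$ form a diamond in $G$. There is a connected induced subgraph
$W$, containing $x$, $y$, and $b$ but not $a$, such that $R=(G-\{ax,ay\})/W$
satisfies
$$\eps=\eps(R)+\eps(W)+1,$$
and at least one of $R$ and $W$ is exceptional.
\end{claim}

\begin{proof}
Lift $ax$ and $ay$, and let $R$ be a reduction of the resulting graph. It has at
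least two vertices. Let $W_1,\dots,W_j$ be the subgraphs of $G$ induced by the
parts with at least two vertices. Since $R$ is simple, one of them, $W$,
contains $x$, $y$, and $b$. The new edge is parallel to $xy$, so all parts are
connected in $G-\{ax,ay\}$.

If $a\in V(W)$, then $R$ is a contraction of $G$. By \eqref{add}, \eqref{ind},
Lemma~\ref{defect}(1), and the superadditivity of $h$, we get
$\eps\le h(\gamma)-3$, which is false. So $a\notin V(W)$. The same argument,
applied to $G-\{ax,ay\}$, gives
$$\eps-4=\eps(R)+\sum_i\bigl(\eps(W_i)-3\bigr)\le h(\gamma)-3j.$$
Thus $j=1$ and $\eps=\eps(R)+\eps(W)+1$. If neither $R$ nor $W$ were
exceptional, then \eqref{ind} would give $\eps\le h(\gamma)-1$.
\end{proof}

\begin{Prop}{S3}
There is no $K_4$ in $G$.
\end{Prop}

\begin{proof}
Suppose that $\{a,b,x,y\}$ induces $K_4$. By S2 we may assume that
$\deg(a)\ge4$. Apply Claim~\ref{diamond}, and let $W^+$ consist of $W$, the
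vertex $a$, and the edges $ax$, $ay$, and $ab$. This is a proper subgraph of $G$
with excess $\eps(W)+1$. By S2, $\eps(R)>0$, so it is $W$ that is exceptional.

Any prescription at $a$ is met by at least two orientations of its three edges
in $W^+$. These leave different prescriptions on $W$, one of which is nonzero.
By Lemma~\ref{exceptional}(1), $W^+$ is $\Z_3$-connected, a contradiction.
\end{proof}

It follows that in Claim~\ref{diamond} the graph $W$ is never exceptional.
Therefore $R$ is exceptional and $\eps(W)=\eps-1$.

\begin{Prop}{S4}
No vertex of degree $3$ lies in two triangles.
\end{Prop}

\begin{proof}
Such a vertex $x$ would be on the spine of a diamond. In the graph $W$ of
Claim~\ref{diamond} it has degree $2$. Then $\eps(W-x)=\eps$, contrary to S2.
\end{proof}

\begin{Prop}{S5}
The tips of every diamond have degree $3$.
\end{Prop}

\begin{proof}
Apply Claim~\ref{diamond} to a tip $a$, and let $w$ be the vertex of $R$ that
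replaces $W$. If $R=K_2$, then $\deg_G(a)=3$. Otherwise we apply
Lemma~\ref{exceptional}(3). Since $R-w$ is a subgraph of $G$, it contains no
$K_4$. If it contains a diamond that is thin in $R$, then an end of the spine
other than $a$ has degree $3$ in $G$, contrary to S4. So $a$ and $w$ lie in a
proper exceptional subgraph $X$ of $R$. The edges of $X$, together with $W$,
$ax$, and $ay$, form a proper subgraph of $G$ with excess
$\eps(X)+(\eps(W)-3)+4=\eps$. This contradicts S2.
\end{proof}

Let $G$ have $n$ vertices and $m$ edges, and let $D$ be an optimal subdual, with
$N\ge m-n+2-\gamma$ vertices. Let $\T$ be the set of triangles of $G$ whose edge
set is the cut around a single vertex of $D$. We claim that
$$|\T|\ge4N-2m.$$
This is trivial if $N\le2$, since $m\ge4$. If $N\ge3$, then the $N$ cuts around
single vertices of $D$ are distinct and nonempty. They belong to $Z(G)$ and $G$
is simple, so each is a triangle or has at least four edges. Each edge is in at
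most two of them, and the claim follows.

No edge is in three members of $\T$. By S5, two members that share an edge form
a kite. By S4 the tips lie in no other triangles, so the kite is edge-disjoint
from the other members. Hence $G$ with $\T$ is an MT graph, and
$$c(G)\le n-2-4(m-n+2-\gamma)+2m=4\gamma-2-\eps.$$
Since $\eps\ge4\gamma-12$, we have $c(G)\le10$. Since $\eps\ge2\gamma-2$, we
have $c(G)-4\le\eps-2$. Finally, $\eps\ge1$. So $\eps>\phi(c(G))$, contrary to
Theorem~\ref{mt}.
\end{proof}

\section{Discussion}\label{discussion}

\begin{proof}[Proof of Theorem~\ref{density}]
By Theorem~\ref{defectthm} and Lemma~\ref{defect}(2),
$\eps(G)\le\max\{0,h(g)-1\}$, which is the stated bound. For $g\le1$ it is
attained by $K_4$.

Let $K_{3,n-3}^+$ be obtained from $K_{3,n-3}$ by adding an edge inside the
class of size $3$. For $n\ge7$ this graph is critical~\cite{critical}, and hence
reduced. It has $3n-8$ edges and Euler genus $\lceil(n-5)/2\rceil$;
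see~\cite{dm}. Taking $n=2g+5$ gives $2m=5n+2g-11$.
\end{proof}

The first part of Theorem~\ref{main} is the case $k=0$ of the following.

\begin{theorem}\label{general}
Let $G$ be a $5$-edge-connected graph that embeds in a surface of Euler genus
$g$ after $k$ edges are deleted, where $g+k\le5$. Then $G$ is $\Z_3$-connected.
\end{theorem}

\begin{proof}
Otherwise a reduction $R$ of $G$ has at least two vertices. It has minimum
degree at least $5$, so $\eps(R)\ge8=h(5)$. By Lemma~\ref{defect},
$\gamma(R)\le5$. This contradicts Theorem~\ref{defectthm}.
\end{proof}

In particular, Conjecture~\ref{strong} holds for graphs with crossing number at
most $5$. The second part of Theorem~\ref{main} needs a special case of Zhang's
splitting lemma~\cite{zhang}, whose proof we include.

\begin{proof}[Proof of Theorem~\ref{main}(2)]
We assume only that $G$ has no edge-cut of size $1$ or $3$. Choose a
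counterexample with $|V(G)|+|E(G)|$ minimum. Contraction preserves the
hypotheses, so $G$ is reduced. By Theorem~\ref{density} it has a vertex $v$ of
degree at most $4$. An isolated vertex can be deleted and a vertex of degree $2$
can be suppressed, so $\deg(v)=4$. Let its neighbours be $v_1,v_2,v_3,v_4$ in
cyclic order.

Replacing $v$ by the edges $v_1v_2$ and $v_3v_4$ gives a smaller graph in the
same surface with no nowhere-zero $3$-flow. This graph must have a cut
$\delta(X)$ of size $1$ or $3$. Unless one new edge lies inside each side, $G$
has a cut of the same size. So we may assume that $X$ contains $v_1,v_2$ but not
$v_3,v_4$, and $|\delta_{G-v}(X)|\in\{1,3\}$. In the same way there is a set $Y$
that contains $v_2,v_3$ but not $v_4,v_1$, with $|\delta_{G-v}(Y)|\in\{1,3\}$.

These two sets divide $V(G-v)$ into four sets $Q_i$ with $v_i\in Q_i$. Put
$d_i=|\delta_{G-v}(Q_i)|$. By submodularity, $d_1+d_3\le6$ and $d_2+d_4\le6$.
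Each sum $d_i+d_{i+1}$ is odd, so one of these two pairs consists of even
numbers. Thus some $d_i$ is $0$ or $2$, and $\delta_G(Q_i)$ has size $1$ or $3$,
a contradiction.
\end{proof}

On the torus and the Klein bottle we can also allow a directed vertex. Let $G$
be $5$-edge-connected with Euler genus at most $2$, and let $d$ be a vertex of
degree at most $6$. A reduction of $G-d$ with two or more vertices would have
excess at least $2=h(2)$. Hence $G-d$ is $\Z_3$-connected, and every orientation
of the edges at $d$ that meets $p(d)$ extends to an orientation that meets $p$.
On the other hand, de Jong and Richter~\cite{djr} allow any number of vertices
of degree $4$ on one face of a projective planar graph. Our results do not
contain that refinement.

We have not proved Conjecture~\ref{strong} in general, and a bound on the
density of reduced graphs cannot by itself reach any further surface. The graph
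$K_{3,13}^+$ is reduced, has Euler genus $6$, and has average degree exactly
$5$. To pass Euler genus $5$, one would have to treat graphs with many vertices
of degree $3$ separately.

Dvo\v{r}\'ak and Mohar~\cite{dm} asked for the least $\alpha$ such that graphs
critical for the zero prescription satisfy $m\le\frac52n+\alpha g+O(1)$, and
showed that $1\le\alpha\le\frac52$. Theorem~\ref{density} gives $\alpha\le2$. We
conjecture that Theorem~\ref{mt} holds without the hypothesis $c(G)\le10$. The
proof in Section~\ref{surfaces} would then give $2m\le5n+2g-11$ for all $g\ge2$,
and hence $\alpha=1$.

\end{document}
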